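\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Short proofs of uniqueness and blowup]{Short proofs of uniqueness and blowup for a class of second order SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gomez, Lee, Mueller, Neuman and Salins proved four theorems about the system
$dX_t=Y_t\,dt$, $dY_t=|X_t|^\alpha dB_t$. They concern uniqueness away from
the origin, avoidance of the origin, nonuniqueness at the origin, and blowup
in finite time. We give short proofs of all four. The last three are deduced
from one bound on the negative moments of a real Gaussian variable. Pathwise
uniqueness then follows, for every $\alpha>0$, from one application of Doob's
inequality.
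\end{abstract}
\maketitle

\section{Introduction and Main Results}

An ordinary differential equation can have several solutions when its
coefficient is only H\"older continuous. Noise changes the amount of
regularity that is needed. For the scalar stochastic differential equation
(SDE) $dX=f(X)\,dB$, Yamada and Watanabe \cite{yw71} showed that H\"older index
$1/2$ is enough for pathwise uniqueness, but their method has no general
counterpart for systems. For the heat equation on the line with multiplicative
white noise, the threshold is $3/4$ \cite{mp11,mmp14}.

With the stochastic wave equation in mind, Gomez, Lee, Mueller, Neuman and
Salins \cite{glmns17} studied the model $\ddot X=|X|^\alpha\dot B$, that is,
\begin{equation}\label{sde}
dX_t=Y_t\,dt,\qquad dY_t=|X_t|^\alpha dB_t,\qquad (X_0,Y_0)=(x_0,y_0),
\end{equation}
where $B$ is a standard Brownian motion. The purpose of this note is to prove
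their four theorems more simply. We number the theorems as in the arXiv
version of their paper.

Throughout, $\alpha>0$ and filtrations satisfy the usual conditions. A
\emph{solution} is a continuous adapted process satisfying \eqref{sde} on
$[0,\zeta)$, where the lifetime $\zeta\in(0,\infty]$ is a stopping time and the
path is unbounded on $[0,\zeta)$ whenever $\zeta<\infty$. A solution given only
up to its first visit to the origin is included, since it can be continued by
the constant $(0,0)$. We take for granted two textbook facts
\cite[Chapter IV, \S\S2--3]{iw89}. Locally Lipschitz coefficients yield a
pathwise unique strong solution up to its lifetime, which applies when
$\alpha\ge1$. Continuous coefficients of at most linear growth force
$\zeta=\infty$, which applies when $\alpha\le1$.

The first two theorems concern a nonzero initial point.

\begin{theorem}\label{t1}
Let $\alpha>0$ and $(x_0,y_0)\ne(0,0)$. Then \eqref{sde} has a strong solution,
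and pathwise uniqueness holds on the whole interval $[0,\zeta)$.
\end{theorem}

\begin{theorem}\label{t2}
Let $\alpha>0$ and $(x_0,y_0)\ne(0,0)$. For any solution of \eqref{sde}, almost
surely $(X_t,Y_t)\ne(0,0)$ for all $t<\zeta$.
\end{theorem}

The third theorem shows that the origin has to be excluded.

\begin{theorem}\label{t3}
Let $0<\alpha<1$ and $(x_0,y_0)=(0,0)$. Then \eqref{sde} has neither pathwise
uniqueness nor uniqueness in law.
\end{theorem}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item Theorems \ref{t1} and \ref{t2} were obtained in \cite{glmns17} for
$\alpha>1/2$. Mueller, Neuman, Salins and Truong \cite{mnst20} extended them to
$\alpha>-1/2$. We do not treat $\alpha\le0$.
\item Both papers prove uniqueness by induction over the successive zeros of
$X$, with a Gronwall argument at each zero. We look only at the first time at
which two solutions separate. Just after that time, the difference of the
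positions is controlled by the difference of the velocities times the elapsed
time. The same gain is what takes \cite{mnst20} below $\alpha=1/2$.
\item The time change that turns \eqref{sde} into Brownian motion and its
integral is due to \cite{glmns17}, where it is traced to Girsanov's example
(see \cite[Section 1.3]{ce05}). The construction used for Theorem \ref{t3} is
also theirs; see \cite{mnst20} as well.
\end{enumerate}

The remaining question is blowup. For the stochastic heat equation with noise
coefficient $u^\gamma$, solutions are global when $1\le\gamma<3/2$ and can blow
up when $\gamma>3/2$ \cite{mue91,mue00}. For \eqref{sde}, the dividing exponent
is $1$. With $\inf\emptyset=\infty$, put
\[
\sigma^X=\lim_{L\to\infty}\inf\{t<\zeta:|X_t|\ge L\},\qquad
\sigma^Y=\lim_{L\to\infty}\inf\{t<\zeta:|Y_t|\ge L\}.
\]

\begin{theorem}\label{t4}
Let $\alpha>1$ and $(x_0,y_0)\ne(0,0)$. Then almost surely
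\[
\sigma^X=\sigma^Y=\zeta<\infty
\qquad\text{and}\qquad
\lim_{t\uparrow\zeta}\,|X_t|\vee|Y_t|=\infty .
\]
\end{theorem}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item Theorems \ref{t2} and \ref{t4} rest on two known properties of Brownian
motion paired with its integral: the pair avoids the origin, and it is
transient. (Much finer asymptotics are in \cite{lac97}.) In \cite{glmns17}
these are proved separately, each from the joint density, a grid of times and
bounds on the oscillation between grid points. Here they are two limits of the
single inequality \eqref{hit}, which needs only the law of the integral at a
fixed time. We obtain it by comparing an entrance probability with an
occupation integral, a classical device of potential theory.
\item To show that $\zeta<\infty$, \cite{glmns17} estimates an integral over
$(0,\infty)$ by means of confluent hypergeometric functions. Only the tail of
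that integral matters, and the tail is controlled by the elementary bound that
also gives \eqref{hit}.
\end{enumerate}

\noindent\textbf{Structure of the paper.} Section \ref{sec-t2} contains the
time change, the Gaussian bound and the proof of Theorem \ref{t2}. Theorems
\ref{t3}, \ref{t1} and \ref{t4} follow in Sections \ref{sec-t3}, \ref{sec-t1}
and \ref{sec-t4}. No result of \cite{glmns17} or \cite{mnst20} is assumed.

\section{Proof of Theorem \ref{t2}}\label{sec-t2}

Set
\[
\beta=\frac{2\alpha}{2\alpha+1},\qquad \kappa=(2\alpha+1)^\beta,\qquad
h(x)=\frac{x|x|^{2\alpha}}{2\alpha+1}.
\]
Then $h$ is an increasing homeomorphism of $\mathbf R$ with $h(0)=0$ and
\begin{equation}\label{hprime}
h'(x)=|x|^{2\alpha}=\kappa|h(x)|^\beta .
\end{equation}

Let $(X,Y)$ be any solution. On $[0,\zeta)$, the process $Y$ is a continuous
local martingale with quadratic variation
\[
T(t)=\int_0^t|X_s|^{2\alpha}ds .
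\]
The Dambis--Dubins--Schwarz theorem, in its form for stochastic intervals
\cite[Chapter V, Theorem 1.7 and Exercise 1.18]{ry99}, states that such a
process can be written as $Y_t=W_{T(t)}$, $t<\zeta$. Here $(W_u)_{u\ge0}$ is a
Brownian motion started at $y_0$, on a possibly enlarged probability space.
Define
\begin{equation}\label{V}
V_u=h(x_0)+\int_0^uW_s\,ds,\qquad u\ge0.
\end{equation}
The functions $h(X_t)$ and $V_{T(t)}$ have the same initial value and the same
derivative $|X_t|^{2\alpha}Y_t$. Hence
\begin{equation}\label{rep}
\big(h(X_t),Y_t\big)=\big(V_{T(t)},W_{T(t)}\big),\qquad t<\zeta .
\end{equation}

\begin{proposition}\label{prop}
For every $(x_0,y_0)\in\mathbf R^2$, almost surely $(V_u,W_u)\ne(0,0)$ for all
$u>0$, and $|V_u|\vee|W_u|\to\infty$ as $u\to\infty$.
\end{proposition}

If $(x_0,y_0)\ne(0,0)$, then also $(V_0,W_0)\ne(0,0)$, so Theorem \ref{t2} is
immediate from \eqref{rep} and Proposition \ref{prop}. It remains to prove the
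proposition, for which we need the following bound.

\begin{lemma}\label{moment}
For $0<p<1$ there is a constant $C_p$ such that, for every $(x_0,y_0)$,
\[
E|V_u|^{-p}\le C_p\,u^{-3p/2},\qquad u>0.
\]
\end{lemma}

\begin{proof}
The variable $V_u=h(x_0)+y_0u+\int_0^u(u-s)\,dW_s$ is Gaussian with variance
$b^2=u^3/3$. Whatever its mean, its density is at most $1/b$. Splitting
according to whether $|V_u|>b$, we get
\[
E|V_u|^{-p}\le b^{-p}+\frac1b\int_{-b}^{b}|v|^{-p}dv
=\Big(1+\frac2{1-p}\Big)b^{-p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $(\mathcal G_u)$ be the augmented filtration of $W$. For $a,r>0$, consider
the stopping time
\[
\eta=\inf\{u\ge a:\ |V_u|\le r^3,\ |W_u|\le r\}.
\]
On $\{\eta<\infty\}$, for $0\le s\le r^2$, we have
\[
V_{\eta+s}=V_\eta+sW_\eta+\int_0^s(W_{\eta+q}-W_\eta)\,dq .
\]
The first two terms are at most $r^3$ in absolute value. By the strong Markov
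property, the third is, given $\mathcal G_\eta$, centered Gaussian with
variance $s^3/3\le r^6$. Thus $E[\,|V_{\eta+s}|\mid\mathcal G_\eta]\le3r^3$,
and Jensen's inequality gives
\[
E\big[\,|V_{\eta+s}|^{-3/4}\mid\mathcal G_\eta\big]\ge(3r^3)^{-3/4}
\qquad\text{on }\{\eta<\infty\}.
\]
Integrate over $s\in[0,r^2]$ and take expectations. Since $\eta\ge a$, Lemma
\ref{moment} yields
\[
r^2(3r^3)^{-3/4}P(\eta<\infty)\le E\int_a^\infty|V_u|^{-3/4}du
\le 8C_{3/4}\,a^{-1/8}.
\]
In other words, for an absolute constant $C$,
\begin{equation}\label{hit}
P\big(|V_u|\le r^3\text{ and }|W_u|\le r\text{ for some }u\ge a\big)
\le C\Big(\frac{r^2}{a}\Big)^{1/8}.
\end{equation}
Letting $r\to0$ shows that, almost surely, the origin is not visited during
$[a,\infty)$. Taking $a=1/n$, $n\in\mathbf N$, gives the first claim. Letting
$a\to\infty$ instead shows that, almost surely, the box
$[-r^3,r^3]\times[-r,r]$ is eventually left for good. Taking $r\in\mathbf N$
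gives the second claim.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{sec-t3}

We run the time change backwards. The initial point is left arbitrary, because
the result is also needed for Theorem \ref{t1}.

\begin{lemma}\label{exist}
If $0<\alpha<1$, then for every $(x_0,y_0)$ there is a weak solution of
\eqref{sde} on $[0,\infty)$ such that, almost surely, $X_t\ne0$ for almost
every $t$.
\end{lemma}

When $(x_0,y_0)=(0,0)$, the zero process is a second solution on the same space
and with the same Brownian motion. The two solutions have different paths and
different laws, which is Theorem \ref{t3}.

\begin{proof}[Proof of Lemma \ref{exist}]
Take a Brownian motion $W$ started at $y_0$, with augmented filtration
$(\mathcal G_u)$, and define $V$ by \eqref{V}. Let $g=h^{-1}$. By
\eqref{hprime}, $g'(v)=|g(v)|^{-2\alpha}=\kappa^{-1}|v|^{-\beta}$ for $v\ne0$.
Put
\[
S(u)=\frac1\kappa\int_0^u|V_q|^{-\beta}dq .
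\]
Since $\alpha<1$, we have $\beta<2/3$, so $S$ is almost surely finite by Lemma
\ref{moment}. In particular $V_q\ne0$ for almost every $q$. As $1/\beta>3/2$,
the law of the iterated logarithm for $W$ gives $V_u=O(u^{1/\beta})$ as
$u\to\infty$, whence $S(\infty)=\infty$. So $S$ is an increasing homeomorphism
of $[0,\infty)$. Let $T$ be its inverse, and set
\[
X_t=g(V_{T(t)}),\qquad Y_t=W_{T(t)} .
\]
The substitution $s=S(u)$ shows that $X_s\ne0$ for almost every $s$, and that
\[
\int_0^t|X_s|^{2\alpha}ds=T(t),\qquad
\int_0^tY_s\,ds=\int_0^{T(t)}g'(V_u)W_u\,du=X_t-x_0 .
\]
The last equality is the chain rule for $g(V)$. It holds between the zeros of
$V$, which are isolated in $(0,\infty)$ by Proposition \ref{prop}. It extends
across them, and down to $u=0$, because $g(V)$ is continuous and $g'(V)W$ is
locally integrable.

The $T(t)$ are finite $(\mathcal G_u)$-stopping times and depend continuously
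on $t$. Therefore $Y$ is a continuous local martingale for the filtration
$(\mathcal G_{T(t)})$, with quadratic variation $T$
\cite[Chapter V, Proposition 1.5]{ry99}. It follows that
\[
B_t=\int_0^t|X_s|^{-\alpha}\mathbf 1_{\{X_s\ne0\}}\,dY_s
\]
has quadratic variation $t$, so it is a Brownian motion by L\'evy's theorem.
Finally,
$\int_0^t|X_s|^\alpha dB_s=\int_0^t\mathbf 1_{\{X_s\ne0\}}dY_s=Y_t-y_0$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{sec-t1}

For $\alpha\ge1$ the coefficients are locally Lipschitz, so assume
$0<\alpha<1$. All solutions are then global. By the Yamada--Watanabe theorem,
weak existence and pathwise uniqueness from a given initial point imply strong
existence from that point (\cite{yw71}; see \cite[Section 1.1]{ce05}). In view
of Lemma \ref{exist}, only pathwise uniqueness has to be proved.

Let $(X,Y)$ and $(\bar X,\bar Y)$ be two solutions driven by the same $B$. Put
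\[
\Delta_t=|X_t|^\alpha-|\bar X_t|^\alpha,\qquad
M_t=\sup_{s\le t}|Y_s-\bar Y_s|,
\]
and define the stopping times
\[
\rho=\inf\{t:M_t>0\},\qquad
\theta=\inf\Big\{t:\ M_t>1\ \text{ or }\int_0^t\Delta_s^2\,ds>\tfrac18M_t^2\Big\}.
\]
By continuity, $M_\theta\le1$ and $\int_0^\theta\Delta_s^2ds\le M_\theta^2/8$,
where $M_\infty=\lim_{t\to\infty}M_t$. Doob's $L^2$ inequality for the
martingale $Y-\bar Y=\int\Delta\,dB$, stopped at $\theta$, gives
\[
EM_\theta^2\le4E\int_0^\theta\Delta_s^2\,ds\le\tfrac12EM_\theta^2 .
\]
Hence $M_\theta=0$, that is, $\theta\le\rho$ almost surely.

Now consider a path with $\rho<\infty$. The two solutions agree on $[0,\rho]$,
and $(X_\rho,Y_\rho)\ne(0,0)$ by Theorem \ref{t2}. So either $X_\rho\ne0$, or
$X$ has a zero at $\rho$ with nonzero derivative. In both cases there is a
$c>0$, depending on the path, such that for all $t>\rho$ close to $\rho$,
\[
|X_t|\ge c(t-\rho),\qquad |X_t-\bar X_t|\le(t-\rho)M_t .
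\]
The inequality $|1-z^\alpha|\le|1-z|$ for $z\ge0$, applied with
$z=|\bar X_t|/|X_t|$, then gives
\[
|\Delta_t|\le|X_t|^{\alpha-1}|X_t-\bar X_t|\le c^{\alpha-1}(t-\rho)^\alpha M_t .
\]
Since $M$ is nondecreasing and $\Delta$ vanishes on $[0,\rho]$, we get
\[
\int_0^t\Delta_s^2\,ds\le c^{2\alpha-2}(t-\rho)^{2\alpha+1}M_t^2\le\tfrac18M_t^2
\]
for all $t>\rho$ close enough to $\rho$. Also $M_t\le1$ for such $t$. Thus
$\theta>\rho$ almost surely on $\{\rho<\infty\}$. Since $\theta\le\rho$, this
event has probability zero, and the two solutions coincide. \qed

\section{Proof of Theorem \ref{t4}}\label{sec-t4}

Let $T$, $V$ and $W$ be as in Section \ref{sec-t2}. Since $\alpha>1$, we have
$2/3<\beta<1$. Lemma \ref{moment} therefore shows that, almost surely,
\begin{equation}\label{tail}
\int_a^\infty|V_u|^{-\beta}du<\infty\qquad\text{for all }a>0 .
\end{equation}
The rest of the argument is pathwise. By Theorem \ref{t2}, the zeros of $X$ are
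simple, hence isolated. So by \eqref{hprime} and \eqref{rep},
\[
T'(t)=\kappa|V_{T(t)}|^\beta>0\qquad\text{for almost every }t<\zeta .
\]
Pick any $t_0\in(0,\zeta)$. Then $T(t_0)>0$, and the substitution $u=T(t)$
together with \eqref{tail} gives
\[
\zeta-t_0=\frac1\kappa\int_{T(t_0)}^{T(\zeta-)}|V_u|^{-\beta}du<\infty .
\]

Since $\zeta<\infty$, the solution is unbounded on $[0,\zeta)$. But $(V,W)$ is
bounded on bounded intervals, so \eqref{rep} forces $T(\zeta-)=\infty$. By
\eqref{rep} and Proposition \ref{prop}, it follows that
$|X_t|\vee|Y_t|\to\infty$ as $t\uparrow\zeta$.

Finally, $\int_0^\zeta|X_s|^{2\alpha}ds=\infty$ shows that $X$ is unbounded on
the finite interval $[0,\zeta)$. Then so is its derivative $Y$. Both are
bounded on compact subintervals, so $\sigma^X=\sigma^Y=\zeta$. \qed

\end{document}
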